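\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\MM}{\mathsf{MM}}
\newcommand{\BMM}{\mathsf{BMM}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\BPFA}{\mathsf{BPFA}}
\newcommand{\FA}{\mathsf{FA}}
\newcommand{\SRP}{\mathsf{SRP}}
\newcommand{\MRP}{\mathsf{MRP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
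\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Add}{Add}

\title{Strong reflection does not imply mapping reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Todor\v{c}evi\'c's Strong Reflection Principle $\SRP$ and Moore's Mapping Reflection Principle $\MRP$ both follow from Martin's Maximum. We show that the first does not imply the second, even in the presence of large fragments of Martin's Maximum. Every model of Martin's Maximum has generic extensions with the following properties:
\begin{itemize}
\item $\SRP$, the forcing axiom for $\omega$-proper posets and any prescribed bounded form of Martin's Maximum hold, but $\MRP$ fails.
\item $\SRP$, $\MRP$, the forcing axiom for $\omega$-proper posets and Bounded Martin's Maximum hold, but $\PFA$ fails.
\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

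This paper compares two reflection principles through which many applications of Martin's Maximum $\MM$ \cite{FMS} factor. Each asks for a continuous $\in$-chain $\langle N_\xi\mid\xi<\omega_1\rangle$ of countable models. Todor\v{c}evi\'c's Strong Reflection Principle $\SRP$ \cite{Bekkali}, in the form given by Feng and Jech \cite{FengJech}, says:
\begin{quote}
\emph{``The models can be taken from any given projective stationary set.''}
\end{quote}
Moore's Mapping Reflection Principle $\MRP$ \cite{Moore} says:
\begin{quote}
\emph{``Given an open, $N$-stationary set $\Sigma(N)$ for each model $N$, the chain can be made to approach each of its limit models $N$ through $\Sigma(N)$.''}
\end{quote}

The two principles have similar consequences. Each implies $2^{\omega_1}=\omega_2$, the Singular Cardinal Hypothesis and the failure of $\square(\kappa)$ for regular $\kappa\geq\omega_2$ (see \cite{Bekkali,Velickovic,Moore,Viale}). It is known that $\MRP$ does not imply $\SRP$. Indeed, $\MRP$ follows from $\PFA$, which is consistent with a non-reflecting stationary set of ordinals of countable cofinality \cite{Beaudoin}. We answer the converse question, which to our knowledge has not been settled in the literature.

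The usual way to violate $\MRP$ in the presence of a forcing axiom is to preserve a subset of $\omega_1$ with a guessing property.

\begin{example}\label{ex:guessing}
$\MRP$ rules out club guessing sequences on $\omega_1$, while $\omega$-proper posets preserve them \cite{ShelahBook}. Hence the forcing axiom for $\omega$-proper posets does not imply $\MRP$. See \cite{AFMS} for finer separations of this kind.
\end{example}

Semiproper iterations that preserve club guessing have also been studied, for instance by Ishiu and by Miyamoto, and they may offer another route to the bare non-implication. However, a club guessing sequence already contradicts $\BPFA$. So this method cannot tell whether $\SRP$ implies $\MRP$ once the obstacles in $H_{\omega_2}$ are removed. Our main result shows that the implication still fails, and that removing the obstacles in any larger $H_\lambda$ does not help. Here $\BMM^\mu$ denotes $\MM$ for maximal antichains of size at most $\mu$.

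\begin{theorem}[see Theorem \ref{thm:first}]\label{intro:first}
Assume $\MM$ and let $\mu$ be regular and uncountable. There is a $\sigma$-closed poset that adds no new $\mu$-sequences of ordinals and forces:
\begin{enumerate}
\item $\SRP$ holds.
\item The forcing axiom for $\omega$-proper posets holds.
\item $\BMM^\mu$ holds.
\item $\MRP$ fails.
\end{enumerate}
\end{theorem}

One may next ask whether $\MRP$ is all that is missing from this list to recover $\MM$, or at least $\PFA$. A variant of the construction shows that it is not.

\begin{theorem}[see Theorem \ref{thm:second}]\label{intro:second}
Assume $\MM$. There is a $\sigma$-closed poset that adds no new $\omega_1$-sequences of ordinals and forces:
\begin{enumerate}
\item The forcing axiom holds for all $\sigma$-distributive posets that preserve stationary subsets of $\omega_1$. In particular, $\SRP$ and $\MRP$ hold.
\item The forcing axiom for $\omega$-proper posets holds.
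\item $\BMM^{\omega_1}$ holds.
\item $\PFA$ fails.
\end{enumerate}
\end{theorem}

By \cite{FMS}, both situations are therefore consistent relative to a supercompact cardinal.

The proofs compare the growth of $\sup(N_\xi\cap\mu^+)$ with that of $N_\xi\cap\omega_1$ along a chain. This singles out \emph{slow} ordinals of cofinality $\omega_1$. We show that the posets behind $\SRP$, and all $\omega$-proper posets, can be made to reflect at slow ordinals. Their forcing axioms thus survive the addition of a partial square sequence on the remaining ordinals. On the other hand, $\MRP$ can ask for a chain that is not slow and also avoids the square sequence.

Several ingredients come from earlier work. Comparing ordinals attached to countable models by means of ladder systems is the idea behind the codings of Todor\v{c}evi\'c \cite{TodorcevicGA} and Moore \cite{Moore}, and the second clause of our set mapping is related to Moore's refutation of square. Preserving a forcing axiom by turning a partially generic filter into a condition is a method of Beaudoin \cite{Beaudoin}. It was developed further by Larson \cite{Larson}, K\"onig and Yoshinobu \cite{KonigYoshinobu} and Cox \cite{Cox}. The closest earlier results that we know are those of \cite{Larson,KonigYoshinobu} and of Fuchs and Sakai \cite{FuchsSakai}, who preserve forms of stationary or strong reflection while destroying other consequences of forcing axioms.

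Section \ref{sec:defs} fixes terminology. Section \ref{sec:paths} treats slow and fast paths in $\mathsf{ZFC}$. Section \ref{sec:squares} introduces the forcing and proves the preservation results. The two theorems are proved in Section \ref{sec:models}.

\section{Basic definitions}\label{sec:defs}

The letters $\theta$ and $\chi$ denote sufficiently large regular cardinals. Limit ordinals are nonzero, and \emph{increasing} means strictly increasing.

\subsection{Forcing axioms}

$\FA(\QQ)$ states that any $\omega_1$ dense subsets of $\QQ$ are met by a filter. A poset is \emph{ssp} if it preserves stationary subsets of $\omega_1$, and $\MM$ is $\FA(\QQ)$ for all ssp $\QQ$. The axiom $\FA^+(\QQ)$ asks in addition that the filter interprets a given name for a stationary subset of $\omega_1$ as a stationary set.

Following \cite{GoldsternShelah}, $\BMM^\mu$ states that in an ssp complete Boolean algebra, any $\omega_1$ maximal antichains of size at most $\mu$ are met by a filter. Thus $\BMM^{\omega_1}$ is Bounded Martin's Maximum.

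\begin{definition}
A \emph{generic pair} for $\QQ$ is a pair $(X,g)$ such that $X\prec H_\theta$, $|X|=\omega_1$, $\omega_1\cup\{\QQ\}\subseteq X$, and $g$ is a filter on $\QQ\cap X$ that meets every dense subset of $\QQ$ lying in $X$.
\end{definition}

Suppose that $\sigma\in X$ is a name for a function from $\omega_1$ to the ground model. For each $\xi<\omega_1$, some condition in $g$ decides $\sigma(\xi)$. We denote the value by $\sigma^g(\xi)$. It belongs to $X$.

\begin{fact}[{Woodin, see the proof of \cite[Theorem 2.53]{Woodin}}]\label{fact:pair}
If the forcing axiom holds for the cone of $\QQ$ below $q$, then for all large $\theta$ and all $x\in H_\theta$, there is a generic pair $(X,g)$ for $\QQ$ with $x\in X$ and $q\in g$.
\end{fact}

\subsection{Reflection principles}

Let $\omega_1\subseteq Z$. A set $S\subseteq[Z]^\omega$ is \emph{projective stationary} if $\{N\in S\mid N\cap\omega_1\in T\}$ is stationary for every stationary $T\subseteq\omega_1$.

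\begin{definition}
$\SRP$ states that for every regular $\kappa\geq\omega_2$ and every projective stationary $S\subseteq[H_\kappa]^\omega$, there is a continuous $\in$-chain of length $\omega_1$ of elementary submodels of $H_\kappa$ that belong to $S$.
\end{definition}

The \emph{Ellentuck topology} on $[Z]^\omega$ is generated by the sets $[s,y]=\{z\in[Z]^\omega\mid s\subseteq z\subseteq y\}$, where $y\in[Z]^\omega$ and $s\subseteq y$ is finite. A subset of $[Z]^\omega$ is \emph{$M$-stationary} if it meets $E\cap M$ for every club $E\subseteq[Z]^\omega$ in $M$.

\begin{definition}
Let $Z$ be uncountable and $[Z]^\omega\in H_\theta$. An \emph{open stationary mapping} is a function $\Sigma$, defined on a club of countable $M\prec H_\theta$, such that each $\Sigma(M)\subseteq[Z]^\omega$ is open and $M$-stationary. A continuous $\in$-chain $\langle N_\xi\mid\xi<\omega_1\rangle$ in $\dom(\Sigma)$ \emph{reflects $\Sigma$ at} a limit ordinal $\nu$ if $N_\xi\cap Z\in\Sigma(N_\nu)$ for all sufficiently large $\xi<\nu$.

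$\MRP$ states that for every open stationary mapping $\Sigma$, some such chain reflects $\Sigma$ at all countable limit ordinals.
\end{definition}

Moore derives $\MRP$ from $\PFA$ by forcing with countable initial segments of the desired chain. His proof of properness \cite[Section 3]{Moore} produces generic sequences with lower bounds, so these posets are also $\sigma$-distributive.

\subsection{A class of posets}

The next class allows us to treat $\SRP$ and $\omega$-proper posets together.

\begin{definition}\label{def:class}
A poset $\QQ$ is \emph{projectively $\omega$-proper} if for all large $\theta$, there is a projective stationary set $\cS$ of countable elementary submodels of $H_\theta$ containing $\QQ$ with the following property. If $N_0\in N_1\in\cdots$ belong to $\cS$ and $\bigcup_k N_k\in\cS$, then every $q\in\QQ\cap N_0$ has an extension that is $(N_k,\QQ)$-generic for all $k<\omega$.
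\end{definition}

Shelah's \emph{$\omega$-proper} posets are those for which $\cS$ can be chosen to be a club. They include all c.c.c.\ and all $\sigma$-closed posets and are closed under two-step iterations \cite[Chapter V]{ShelahBook}.

\begin{lemma}\label{lem:srp}
The forcing axiom for projectively $\omega$-proper posets implies $\SRP$.
\end{lemma}

\begin{proof}
Let $S\subseteq[H_\kappa]^\omega$ be projective stationary. We may assume that it consists of elementary submodels of $H_\kappa$. Let $\QQ$ consist of the empty sequence and the continuous $\in$-chains in $S$ of countable successor length, ordered by end extension. Since $S$ is stationary, for each $x\in H_\kappa$ the set $D_x$ of conditions whose last model contains $x$ is dense. A filter meeting $D_\alpha$ for all $\alpha<\omega_1$ yields a chain of length $\omega_1$ in $S$. So it suffices to show that $\QQ$ is projectively $\omega$-proper.

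Let $\cS$ be the set of countable $N\prec H_\theta$ with $H_\kappa,S,\QQ\in N$ and $N\cap H_\kappa\in S$. It is projective stationary. Suppose that $N\in\cS$ and $q\in\QQ\cap N$. Take a descending sequence in $N$ below $q$ that meets all dense sets in $N$. The models that occur in it have union $N\cap H_\kappa$. Appending this model gives an $(N,\QQ)$-generic extension of $q$.

Now let $\langle N_k\mid k<\omega\rangle$ and $q$ be as in Definition \ref{def:class}. By the previous paragraph and elementarity, there are $q\geq q_0\geq q_1\geq\cdots$ such that $q_k\in N_{k+1}$ is $(N_k,\QQ)$-generic and has last model $N_k\cap H_\kappa$. Appending $(\bigcup_kN_k)\cap H_\kappa\in S$ to their union gives a lower bound.
\end{proof}

\section{Slow and fast paths}\label{sec:paths}

For the rest of the paper, fix a regular uncountable cardinal $\mu$ and let
\[
\lambda=\mu^+,\qquad W=\{\delta\in(\mu,\lambda)\mid\cf(\delta)=\omega\}.
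\]
For each $\delta\in W$ and each countable limit ordinal $\nu$, fix a nondecreasing function
\[
f_{\delta,\nu}\colon\nu\to\delta
\]
with unbounded range. In generic extensions, the symbols $\mu$, $\lambda$, $W$ and $f_{\delta,\nu}$ continue to denote these ground model objects.

\subsection{Basic properties}

\begin{definition}
A \emph{path} is a sequence $\langle(\rho_\xi,\gamma_\xi)\mid\xi<\zeta\rangle$ in $\omega_1\times(\mu,\lambda)$, with $\zeta\leq\omega_1$, that is increasing and continuous in both coordinates and satisfies $\gamma_\nu\in W$ for all limit $\nu<\zeta$.
\begin{enumerate}
\item It is \emph{slow} if for every limit $\nu<\zeta$, we have $\gamma_\xi\leq f_{\gamma_\nu,\rho_\nu}(\rho_\xi)$ for all sufficiently large $\xi<\nu$.
\item It is \emph{fast} if for every limit $\nu<\zeta$, we have $\gamma_\xi>f_{\gamma_\nu,\rho_\nu}(\rho_\xi)$ for all sufficiently large $\xi<\nu$.
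\item It is a \emph{path to $\gamma$} if $\zeta=\omega_1$ and $\sup_\xi\gamma_\xi=\gamma$.
\end{enumerate}
An ordinal $\gamma<\lambda$ is \emph{slow} if there is a slow path to $\gamma$.
\end{definition}

The requirement $\gamma_\nu\in W$ is automatic in the ground model, but it matters in extensions.

\begin{lemma}\label{lem:exclusive}
Any two paths to the same ordinal agree on a club of indices. In particular, there is no fast path to a slow ordinal.
\end{lemma}

\begin{proof}
Two continuous nondecreasing cofinal maps from $\omega_1$ into an ordinal of cofinality $\omega_1$ agree on a club. Apply this to both coordinates. At a limit point of the resulting club, the inequalities defining slow and fast paths contradict each other.
\end{proof}

Names for paths are interpreted correctly by generic pairs.

\begin{lemma}\label{lem:interpret}
Suppose that $\QQ$ preserves $\omega_1$, $\sigma$ is a $\QQ$-name for a path to $\lambda$, and $(X,g)$ is a generic pair with $\sigma,\lambda\in X$. Then $\sigma^g$ is a path to $\sup(X\cap\lambda)$. If $\sigma$ is forced to be slow, then $\sigma^g$ is slow, and the same holds for fast paths.
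\end{lemma}

\begin{proof}
Write $\sigma^g(\xi)=(\rho_\xi,\gamma_\xi)$. Both coordinates are increasing because $g$ is a filter. For each $\alpha\in X\cap\lambda$, the conditions that decide an entry of $\sigma$ with second coordinate above $\alpha$ form a dense set in $X$. Hence $\sup_\xi\gamma_\xi=\sup(X\cap\lambda)$.

Let $\nu<\omega_1$ be a limit ordinal and let $q\in g$ decide $\sigma(\nu)$. Then $\gamma_\nu\in W\cap X$, so $X\cap\gamma_\nu$ is cofinal in $\gamma_\nu$. For each $\alpha\in X\cap\gamma_\nu$, it is dense below $q$ to decide an entry with index below $\nu$ and second coordinate above $\alpha$. Thus $\gamma_\nu=\sup_{\xi<\nu}\gamma_\xi$. Continuity of the first coordinate follows in the same way.

Finally, suppose that $\sigma$ is forced to be slow, or forced to be fast. Some condition in $g$ forces, for a specific $\xi_0<\nu$, that the relevant inequality at $\nu$ holds for all $\xi\in[\xi_0,\nu)$. For each such $\xi$, a stronger condition in $g$ decides $\sigma(\xi)$ and $\sigma(\nu)$. So the inequality holds for the entries of $\sigma^g$.
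\end{proof}

\subsection{Adding paths}

Suppose that $\lambda<\theta<\chi$ and $M\prec H_\chi$ is countable with $\lambda,H_\theta\in M$. Let
\[
\nu_M=M\cap\omega_1,\qquad\delta_M=\sup(M\cap\lambda),\qquad f_M=f_{\delta_M,\nu_M}.
\]
We call a countable $N\prec H_\theta$ in $M$ \emph{slow for $M$} if there is a pair $(\xi,\alpha)\in N\cap(\omega_1\times\lambda)$ such that $\gamma\leq f_M(\rho)$ for all $(\rho,\gamma)\in N\cap(\omega_1\times\lambda)$ with $\rho\geq\xi$ and $\gamma\geq\alpha$. We define \emph{fast for $M$} in the same way, using $\gamma>f_M(\rho)$. In either case, we call $(\xi,\alpha)$ a \emph{threshold} for $N$.

\begin{lemma}\label{lem:models}
If $\cS\in M$ is a stationary set of countable elementary submodels of $H_\theta$, then $\cS\cap M$ contains a model that is slow for $M$ and a model that is fast for $M$.
\end{lemma}

\begin{proof}
Take a sequence $\langle N_\xi\mid\xi<\omega_1\rangle\in M$ of elements of $\cS$ with $\xi\in N_\xi$. Since $\lambda>\omega_1$ is regular, some $\beta\in M\cap\lambda$ bounds all the sets $N_\xi\cap\lambda$. Choose $\xi<\nu_M$ with $f_M(\xi)\geq\beta$. Then $N_\xi$ is slow for $M$, with threshold $(\xi,0)$.

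Again by regularity of $\lambda$, there is $\xi<\omega_1$ such that the models $N\in\cS$ with $N\cap\omega_1=\xi$ together contain unboundedly many ordinals below $\lambda$. We may take $\xi\in M$. Since $f_M(\xi)<\delta_M$, there is such a model $N\in M$ that contains an ordinal $\alpha$ with $f_M(\xi)<\alpha<\lambda$. Then $N$ is fast for $M$, with threshold $(0,\alpha)$.
\end{proof}

Let $\RR_{\mathrm{slow}}$ consist of the empty path and the slow paths of countable successor length, ordered by end extension. Define $\RR_{\mathrm{fast}}$ similarly. In a two-step iteration, these posets are computed in the extension by the first factor.

\begin{proposition}\label{prop:add}
Let $\QQ$ be projectively $\omega$-proper. Let $\dot\RR$ be the canonical $\QQ$-name for $\RR_{\mathrm{slow}}$, or the one for $\RR_{\mathrm{fast}}$. Then $\QQ*\dot\RR$ is ssp and adds a slow, respectively fast, path to $\lambda$. If $\QQ$ is $\omega$-proper, then $\QQ*\dot\RR$ is proper.
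\end{proposition}

\begin{proof}
We give the proof for slow paths. For fast paths, replace the word ``slow'' throughout. Fix a large $\theta$ and a set $\cS$ as in Definition \ref{def:class}. Let $M\prec H_\chi$ be a countable model that contains all these objects and satisfies $M\cap H_\theta\in\cS$. We show that every condition $(q,\dot r)\in M$ has an $(M,\QQ*\dot\RR)$-generic extension.

For every finite $a\subseteq M\cap H_\theta$, the set $\{N\in\cS\mid a\subseteq N\}$ is stationary and belongs to $M$. By Lemma \ref{lem:models}, we can thus choose $N_0\in N_1\in\cdots$ in $\cS\cap M$, all slow for $M$, such that $\lambda,\dot\RR,q,\dot r\in N_0$ and $\bigcup_kN_k=M\cap H_\theta$. Let $q'\leq q$ be $(N_k,\QQ)$-generic for all $k$. Then $q'$ is also $(M,\QQ)$-generic.

Let $H$ be $\QQ$-generic with $q'\in H$, and work in $V[H]$. Each $N_k[H]$ is elementary in $H_\theta[H]$ and has the same ordinals as $N_k$. Every dense subset of $\RR=\dot\RR^H$ in $M[H]$ has a name in $M\cap H_\theta$, so it lies in some $N_k[H]$. List these sets, with repetitions, as $\langle D_k\mid k<\omega\rangle$ so that $D_k\in N_k[H]$.

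We construct conditions $\dot r^H=r_{-1}\geq r_0\geq r_1\geq\cdots$ with $r_k\in D_k\cap N_k[H]$. Given $r_{k-1}$, choose a pair in $N_k\cap(\omega_1\times(\mu,\lambda))$ that exceeds the following pairs in both coordinates:
\begin{itemize}
\item a threshold for $N_k$,
\item all entries of $r_{k-1}$, and
\item $(N_{k-1}\cap\omega_1,\sup(N_{k-1}\cap\lambda))$, if $k>0$.
\end{itemize}
Append this pair to $r_{k-1}$, and extend the result to some $r_k\in D_k\cap N_k[H]$. Since $r_k$ is countable, all its entries lie in $N_k$. The new ones are above the threshold, so they satisfy the inequality for slow paths with respect to $f_M$.

The two coordinates of $\bigcup_kr_k$ have suprema $\nu_M$ and $\delta_M$, and $\delta_M\in W$. Hence appending $(\nu_M,\delta_M)$ gives a slow path $r'$. It extends every $r_k$ and is thus $(M[H],\RR)$-generic. If $\dot r'$ is a name for such a condition, then $(q',\dot r')$ is as required.

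If $\cS$ is a club, this proves properness. In general, suppose that a stationary $T\subseteq\omega_1$, a condition and a name $\dot C$ for a club in $\omega_1^V$ are given. Since $\cS$ is projective stationary, we can choose $M$ containing them with $\nu_M\in T$. An $M$-generic extension of the condition forces $\nu_M\in\dot C$. So $\QQ*\dot\RR$ is ssp. By density, the coordinates of the generic path are cofinal in $\omega_1$ and $\lambda$. Since $\omega_1$ is preserved, its length is $\omega_1$.
\end{proof}

\section{Partial squares}\label{sec:squares}

Throughout this section, $B$ is a set of ordinals of cofinality $\omega_1$ in the interval $(\mu,\lambda)$.

\subsection{The forcing}

\begin{definition}
A condition in $\PP_B$ is a sequence $p=\langle h_\delta\mid\delta\leq\gamma_p\rangle$ with $\gamma_p<\lambda$ such that:
\begin{enumerate}
\item Each $h_\delta$ is an increasing function from an ordinal below $\mu$ into $\delta$. It may be empty.
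\item Each $\gamma\in B$ with $\gamma\leq\gamma_p$ has a \emph{thread}. This is an increasing continuous function $c$ from an ordinal $\tau$ onto a cofinal subset of $(\mu,\gamma)$ such that $h_{c(i)}=c\res i$ for all $i<\tau$ of cofinality $\omega$.
\end{enumerate}
The order is end extension, and $\gamma_p$ is called the \emph{height} of $p$.
\end{definition}

\begin{lemma}\label{lem:poset}
\mbox{}
\begin{enumerate}
\item\label{poset:bound} A chain of conditions whose heights have supremum $\gamma\in\lambda\setminus B$ has a lower bound. In particular, $\PP_B$ is $\sigma$-closed.
\item\label{poset:dist} Any $\mu$ dense open subsets of $\PP_B$ have dense intersection.
\item\label{poset:height} For every $\beta<\lambda$, the conditions of height at least $\beta$ are dense.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{poset:bound}) If the supremum is not attained, extend the union of the chain by $h_\gamma=\emptyset$.

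(\ref{poset:dist}) Let $\langle D_i\mid i<\mu\rangle$ be dense open. Appending empty functions, we can extend a given condition to some $p_0$ of height above $\mu$. We define a descending sequence $\langle p_i\mid i\leq\mu\rangle$ and write $c(i)$ for the height of $p_i$. Let $p_{i+1}\in D_i$ properly extend $p_i$. At a limit $i\leq\mu$, let $c(i)=\sup_{j<i}c(j)<\lambda$. Extend $\bigcup_{j<i}p_j$ by $h_{c(i)}=c\res i$ if $i<\mu$, and by $h_{c(i)}=\emptyset$ if $i=\mu$. The result is a condition, since $c\res i$ is a thread for $c(i)$. Finally, $p_\mu\in\bigcap_iD_i$.

(\ref{poset:height}) Use induction on $\beta$. At successor steps, append an empty function. At limit steps, apply (\ref{poset:dist}) and the fact that $\cf(\beta)\leq\mu$.
\end{proof}

Thus $\PP_B$ adds no new $\mu$-sequences of ordinals. In a generic extension $V[G]$, we still have $\lambda=\mu^+$, and $H_\lambda$ is unchanged. So are the cofinalities of ordinals below $\lambda$ and the set of slow ordinals. In particular, $\PP_B$ is ssp and the results of Section \ref{sec:paths} apply in $V[G]$ with the same parameters. We write $\bigcup G=\langle h_\delta\mid\delta<\lambda\rangle$.

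\subsection{Preservation of forcing axioms}

Say that a poset \emph{avoids $B$} if for all large $\theta$, there is $x\in H_\theta$ such that $\sup(X\cap\lambda)\notin B$ for each of its generic pairs $(X,g)$ with $x\in X$.

\begin{lemma}\label{lem:transfer}
Assume $\MM$. Suppose that $p\in\PP_B$ forces that $\dot\QQ$ is ssp, and that the cone of $\PP_B*\dot\QQ$ below $(p,1)$ avoids $B$. Then $p$ forces $\FA(\dot\QQ)$.
\end{lemma}

\begin{proof}
Suppose that $p'\leq p$ forces that $\dot D_\xi$ is dense in $\dot\QQ$ for all $\xi<\omega_1$. The cone below $(p',1)$ is ssp. By Fact \ref{fact:pair}, there is a generic pair $(X,g)$ with $(p',1)\in g$, such that $\lambda$ and $\langle\dot D_\xi\mid\xi<\omega_1\rangle$ belong to $X$ and $\gamma=\sup(X\cap\lambda)\notin B$.

The first coordinates of the elements of $g$ form a chain. By Lemma \ref{lem:poset}(\ref{poset:height}), their heights have supremum $\gamma<\lambda$. So they have a lower bound $p^*\leq p'$. If $G$ is generic and contains $p^*$, then
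\[
\{\dot q^G\mid(r,\dot q)\in g\text{ for some }r\}
\]
is directed, because $g$ is directed and all these $r$ belong to $G$. It meets each $\dot D_\xi^G$, because $g$ contains some $(r,\dot q)$ with $r\Vdash\dot q\in\dot D_\xi$. Hence $p^*$ forces that the required filter exists.
\end{proof}

\begin{theorem}\label{thm:preserve}
Assume $\MM$, suppose that $B$ contains no slow ordinals, and let $G$ be $\PP_B$-generic. Then $V[G]$ satisfies:
\begin{enumerate}
\item\label{pres:class} The forcing axiom holds for all projectively $\omega$-proper posets. In particular, $\SRP$ and the forcing axiom for $\omega$-proper posets hold.
\item\label{pres:bounded} $\BMM^\mu$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
(\ref{pres:class}) Let $\QQ$ be projectively $\omega$-proper in $V[G]$. By Proposition \ref{prop:add}, applied in $V[G]$, the poset $\QQ'=\QQ*\dot\RR_{\mathrm{slow}}$ is ssp and adds a slow path to $\lambda$. Take a name $\dot\QQ'$ and a condition $p\in G$ that forces this. In $V$, the cone of $\PP_B*\dot\QQ'$ below $(p,1)$ has a name $\sigma$ for a slow path to $\lambda$. By Lemma \ref{lem:interpret}, $\sup(X\cap\lambda)$ is slow for every generic pair $(X,g)$ with $\sigma,\lambda\in X$. So the cone avoids $B$. Lemma \ref{lem:transfer} gives $\FA(\QQ')$ in $V[G]$, and $\FA(\QQ)$ follows by projection.

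(\ref{pres:bounded}) In $V[G]$, let $\mathbb{A}$ be an ssp complete Boolean algebra. For $\xi<\omega_1$, let $\langle a_{\xi,\alpha}\mid\alpha<\mu\rangle$ list a maximal antichain in $\mathbb{A}$, possibly with repetitions. Let $K$ be the set of finite partial functions $s$ from $\omega_1$ to $\mu$ with
\[
\bigwedge_{\xi\in\dom(s)}a_{\xi,s(\xi)}\neq0.
\]
Then $K\in V$ by Lemma \ref{lem:poset}(\ref{poset:dist}). Forcing with $\mathbb{A}$ adds a function $F\colon\omega_1\to\mu$ all of whose finite restrictions lie in $K$. So in $V$, a suitable cone of $\PP_B*\dot{\mathbb{A}}$ is ssp and adds such a function. Applying $\MM$ to the dense sets that decide its values, we obtain such a function $F$ in $V$. The elements $a_{\xi,F(\xi)}$ generate the required filter on $\mathbb{A}$.
\end{proof}

\section{The two models}\label{sec:models}

\subsection{Strong reflection without mapping reflection}

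Let $B$ be the set of all ordinals of cofinality $\omega_1$ in $(\mu,\lambda)$ that are not slow. Let $G$ be $\PP_B$-generic and work in $V[G]$.

Fix $\theta$ with $[\lambda]^\omega\in H_\theta$. We define a mapping $\Sigma$ on the countable $M\prec H_\theta$ that contain $\mu$ and $\langle h_\delta\mid\delta<\lambda\rangle$. Given $M$, write $\nu=M\cap\omega_1$, $\delta=\sup(M\cap\lambda)$ and $\iota=\dom(h_\delta)$. Let $\Sigma(M)$ consist of all $y\in[M\cap\lambda]^\omega$ such that:
\begin{itemize}
\item[(a)] $\sup(y\cap\omega_1)<\nu$ and $\sup(y)>f_{\delta,\nu}(\sup(y\cap\omega_1))$.
\item[(b)] If $\iota\notin M$, then $\sup(y\cap\iota)<\iota$ and $\sup(y)>h_\delta(\sup(y\cap\iota))$.
\end{itemize}

\begin{lemma}\label{lem:open}
$\Sigma$ is an open stationary mapping.
\end{lemma}

\begin{proof}
Let $y\in\Sigma(M)$. Take $\alpha\in y$ above the value of $f_{\delta,\nu}$ in (a) and, if $\iota\notin M$, above the value of $h_\delta$ in (b). Both functions are nondecreasing, so $[\{\alpha\},y]\subseteq\Sigma(M)$. Hence $\Sigma(M)$ is open.

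Now let $E\in M$ be a club in $[\lambda]^\omega$. Let $j$ be the least ordinal in $M$ with $j\geq\iota$. Then $j\leq\mu$, and $y\cap j=y\cap\iota$ for all $y\in E\cap M$. Since $\lambda=\mu^+$, there are $\xi<\omega_1$ and $\eta\leq j$ such that the elements of
\[
E'=\{y\in E\mid\sup(y\cap\omega_1)=\xi\text{ and }\sup(y\cap j)=\eta\}
\]
have suprema that are unbounded in $\lambda$. By elementarity, we may take $\xi,\eta\in M$. Then $\xi<\nu$. Any element of $E'\cap M$ shows that $\eta\leq\iota$, so $\eta<\iota$ if $\iota\notin M$. The ordinals $f_{\delta,\nu}(\xi)$ and, if $\iota\notin M$, $h_\delta(\eta)$ are below $\delta$. So some $y\in E'\cap M$ has its supremum above them. Then $y\in\Sigma(M)$.
\end{proof}

\begin{lemma}\label{lem:noreflection}
If $\langle N_\xi\mid\xi<\omega_1\rangle$ is a continuous $\in$-chain in $\dom(\Sigma)$, then the set of ordinals at which it reflects $\Sigma$ is nonstationary.
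\end{lemma}

\begin{proof}
Let $\rho_\xi=N_\xi\cap\omega_1$ and $\delta_\xi=\sup(N_\xi\cap\lambda)$. These pairs form a path to some $\gamma<\lambda$ of cofinality $\omega_1$.

Suppose first that $\gamma$ is slow. By Lemma \ref{lem:exclusive}, our path agrees with a slow path on a club $C$. If $\nu$ is a limit point of $C$, then $\delta_\xi\leq f_{\delta_\nu,\rho_\nu}(\rho_\xi)$ for all large $\xi\in C\cap\nu$. For these $\xi$, the set $N_\xi\cap\lambda$ violates clause (a) for $\Sigma(N_\nu)$. So the chain does not reflect $\Sigma$ at $\nu$.

Otherwise $\gamma\in B$, so $\gamma$ has a thread $c\colon\tau\to\gamma$. Note that $\cf(\tau)=\omega_1$. For club many $\xi$, we have $\delta_\xi=c(i)$ for some $i$ of cofinality $\omega$. In this case, $i=\dom(h_{\delta_\xi})\in N_{\xi+1}$. It follows that the continuous nondecreasing sequence
\[
i_\xi=\sup(N_\xi\cap\tau)<\tau\qquad(\xi<\omega_1)
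\]
is cofinal in $\tau$. Hence there is a club $C$ with $c(i_\xi)=\delta_\xi$ for all $\xi\in C$.

Let $\nu$ be a limit point of $C$. The ordinals $i_\xi$ increase along $C$, so $i_\nu$ has cofinality $\omega$ and $h_{\delta_\nu}=c\res i_\nu$. Moreover $i_\nu\notin N_\nu$, since otherwise $i_\nu+1\in N_\nu\cap\tau$. For every $\xi\in C\cap\nu$, we have
\[
h_{\delta_\nu}(\sup(N_\xi\cap i_\nu))=c(i_\xi)=\sup(N_\xi\cap\lambda).
\]
Thus $N_\xi\cap\lambda$ violates clause (b) for $\Sigma(N_\nu)$, and the chain does not reflect $\Sigma$ at $\nu$.
\end{proof}

\begin{theorem}\label{thm:first}
If $\MM$ holds in $V$, then $V[G]$ satisfies $\SRP$, $\BMM^\mu$ and the forcing axiom for $\omega$-proper posets, while $\MRP$ fails in $V[G]$.
\end{theorem}

\begin{proof}
Combine Theorem \ref{thm:preserve} with Lemmas \ref{lem:open} and \ref{lem:noreflection}.
\end{proof}

Together with Lemma \ref{lem:poset}, this proves Theorem \ref{intro:first}. Since Lemma \ref{lem:noreflection} excludes even stationarily many points of reflection, we also lose $\FA^+(\sigma\text{-closed})$. This axiom follows from $\MM$ by Shelah \cite{ShelahSPFA}. It was separated from stationary reflection principles by Sakai \cite{Sakai}.

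\begin{corollary}\label{cor:plus}
$\FA^+(\sigma\text{-closed})$ fails in $V[G]$.
\end{corollary}

\begin{proof}
Let $\QQ$ be the $\sigma$-closed poset that adds a continuous $\in$-chain in $\dom(\Sigma)$ by initial segments of countable successor length. Let $\dot S$ name the set of ordinals at which the generic chain reflects $\Sigma$. We show that $\dot S$ is forced to be stationary, following Moore's proof of properness.

Let $\theta'$ be large compared to $\QQ$, and let $M\prec H_\chi$ be countable with $\QQ,\Sigma,H_{\theta'}\in M$. Write $M'=M\cap H_\theta$. Suppose that $q\in\QQ\cap M$ and that $D\in M$ is dense. By Lemma \ref{lem:open}, there is a countable $N\prec H_{\theta'}$ in $M$, containing $\QQ$, $q$ and $D$, and a finite $s\subseteq N\cap\lambda$ with $[s,N\cap\lambda]\subseteq\Sigma(M')$. Working in $N$, append a model containing $s$ to $q$ and then extend into $D$. The traces on $\lambda$ of all new models lie in $\Sigma(M')$. Repeat this for all dense sets in $M$ and finally append $M'$. The result is an $M$-generic condition that forces $M\cap\omega_1\in\dot S$. Since $M$ can contain any given condition and name for a club, $\dot S$ is forced to be stationary.

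Now $\FA^+(\QQ)$ would give a chain of length $\omega_1$ that reflects $\Sigma$ on a stationary set, contrary to Lemma \ref{lem:noreflection}.
\end{proof}

\subsection{Mapping reflection without the Proper Forcing Axiom}

Assume $\MM$ and let $\mu=\omega_1$, so that $\lambda=\omega_2$. Since $\omega_2^\omega=\omega_2$, we can list all countable sequences of ordinals below $\omega_2$ as $\vec a=\langle a_\beta\mid\beta<\omega_2\rangle$. Call $\gamma<\omega_2$ \emph{approachable} if there is an increasing continuous cofinal $c\colon\omega_1\to\gamma$ with $c\res\nu\in\{a_\beta\mid\beta<\gamma\}$ for all countable limit ordinals $\nu$.

Now let $B$ be the set of ordinals of cofinality $\omega_1$ in $(\omega_1,\omega_2)$ that are neither slow nor approachable, and let $G$ be $\PP_B$-generic. The definition of $B$ gives the same set in $V$ and $V[G]$.

\begin{lemma}\label{lem:distributive}
In $V[G]$, the forcing axiom holds for all $\sigma$-distributive ssp posets.
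\end{lemma}

\begin{proof}
Suppose that $p$ forces that $\dot\QQ$ is such a poset. Let $\dot\QQ'$ name its two-step iteration with $\Col(\omega_1,\lambda)$. Below $(p,1)$, the poset $\PP_B*\dot\QQ'$ is ssp, adds no countable sequences of ordinals and gives $\lambda$ cofinality $\omega_1$. Let $\dot c$ name an increasing continuous cofinal map from $\omega_1$ to $\lambda$.

Let $(X,g)$ be a generic pair for this cone with $\dot c,\vec a\in X$, and let $\gamma=X\cap\omega_2$. By density, $\dot c^g$ is cofinal in $\gamma$. For every $\nu<\omega_1$, some condition in $g$ decides all of $\dot c\res\nu$. Hence $\dot c^g$ is increasing and continuous, and its proper initial segments belong to $X$. By elementarity, each of them equals $a_\beta$ for some $\beta<\gamma$. So $\gamma$ is approachable, and the cone avoids $B$. By Lemma \ref{lem:transfer}, $p$ forces $\FA(\dot\QQ')$ and thus $\FA(\dot\QQ)$.
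\end{proof}

\begin{lemma}\label{lem:nonstationary}
$B$ is nonstationary in $V[G]$.
\end{lemma}

\begin{proof}
Let $C$ be the club of $\gamma<\omega_2$ such that $h_\delta\in\{a_\beta\mid\beta<\gamma\}$ for all $\delta<\gamma$. Suppose that $\gamma\in B\cap C$, and let $c\colon\tau\to\gamma$ be a thread. Since $\cf(\tau)=\omega_1$ and all $h_\delta$ have countable domain, we have $\tau=\omega_1$. For limit $\nu<\omega_1$, we have $c\res\nu=h_{c(\nu)}$. So $\gamma$ is approachable, contrary to $\gamma\in B$.
\end{proof}

The next lemma combines Proposition \ref{prop:add} with the usual method of refuting approachability by specialising a tree (compare \cite{VialeWeiss}). It uses two classical facts.
\begin{itemize}
\item Suppose that we add a Cohen real and then force with a $\sigma$-closed poset. Then every $\omega_1$-sequence of ordinals whose proper initial segments lie in the ground model lies in the ground model \cite{Mitchell}, \cite[Lemma 13]{Hamkins}.
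\item If a tree has no uncountable chain, then a c.c.c.\ poset adds a map from the tree to $\omega$ that is injective on chains \cite{BMR}.
\end{itemize}

\begin{lemma}\label{lem:pfa}
Assume only $\PFA$, and let $\vec a$ list all countable sequences of ordinals below $\omega_2$. Then stationarily many $\gamma<\omega_2$ of cofinality $\omega_1$ are neither slow nor approachable.
\end{lemma}

\begin{proof}
First force with $\Add(\omega,1)*\Col(\omega_1,\lambda)$. Let $\dot d$ name an increasing continuous cofinal map from $\omega_1$ into $(\omega_1,\lambda)$. By properness, its values at limit ordinals belong to $W$. So $\xi\mapsto(\xi,\dot d(\xi))$ is forced to be a path to $\lambda$.

Let $\dot T$ name the set of increasing ground model sequences $t$ of some countable limit length $\nu$ with $\sup(t)=\dot d(\nu)$, ordered by inclusion. The union of an uncountable chain in $\dot T$ would be an $\omega_1$-sequence cofinal in $\lambda$ with all proper initial segments in the ground model. This is impossible by the first fact. So we can continue with a c.c.c.\ poset that adds a map $\dot e\colon\dot T\to\omega$ that is injective on chains. The resulting three-step iteration $\QQ$ is $\omega$-proper. By Proposition \ref{prop:add}, $\QQ*\dot\RR_{\mathrm{fast}}$ is proper and has a name $\sigma$ for a fast path to $\lambda$.

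Let $C\subseteq\omega_2$ be a club. By Fact \ref{fact:pair}, there is a generic pair $(X,g)$ for $\QQ*\dot\RR_{\mathrm{fast}}$ such that $X$ contains $C$, $\vec a$ and the names above. Then $\gamma=X\cap\omega_2\in C$. By Lemma \ref{lem:interpret}, $\sigma^g$ is a fast path to $\gamma$. So $\gamma$ has cofinality $\omega_1$ and is not slow, by Lemma \ref{lem:exclusive}.

Suppose that $c$ witnesses that $\gamma$ is approachable. By Lemma \ref{lem:interpret}, $\dot d^g$ is increasing, continuous and cofinal in $\gamma$. So $c(\nu)=\dot d^g(\nu)$ for club many limit ordinals $\nu$. For each of them, $c\res\nu\in X$, because $\vec a\in X$ and $\gamma\subseteq X$. Therefore some condition in $g$ forces $c\res\nu\in\dot T$ and decides $\dot e(c\res\nu)$. Two of these uncountably many initial segments receive the same value. A common extension of the two conditions then forces that $\dot e$ is not injective on chains, a contradiction.
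\end{proof}

\begin{theorem}\label{thm:second}
$V[G]$ satisfies $\BMM^{\omega_1}$ and the forcing axioms for $\omega$-proper posets and for $\sigma$-distributive ssp posets. It satisfies $\SRP$ and $\MRP$, but not $\PFA$.
\end{theorem}

\begin{proof}
The forcing axioms and $\SRP$ hold by Theorem \ref{thm:preserve} and Lemma \ref{lem:distributive}. Since Moore's posets are proper and $\sigma$-distributive, $\MRP$ holds as well. If $\PFA$ held in $V[G]$, then $B$ would be stationary there by Lemma \ref{lem:pfa}. This contradicts Lemma \ref{lem:nonstationary}.
\end{proof}

\section{Conclusion}

Theorem \ref{intro:first} shows that no bounded form of Martin's Maximum closes the gap between $\SRP$ and $\MRP$. The reason is Lemma \ref{lem:models}. A stationary set of models always contains both slow and fast ones, so $\SRP$ cannot dictate how a chain approaches its limit models. Theorem \ref{intro:second} shows that the forcing axioms for $\omega$-proper posets and for $\sigma$-distributive ssp posets do not together yield $\PFA$.

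Our first model has a limitation, recorded in Corollary \ref{cor:plus}.

\begin{question}
Does $\MRP$ follow from $\SRP$, $\BMM^{\omega_1}$ and $\FA^+(\sigma\text{-closed})$?
\end{question}

The second construction uses approachability at $\omega_2$, and we have not extended it to larger bounds.

\begin{question}
Can $\BMM^{\omega_1}$ be replaced by $\BMM^\mu$ in Theorem \ref{intro:second}, for any prescribed $\mu$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AFMS}
D. Asper\'o, S.-D. Friedman, M. A. Mota and M. Sabok.
Baumgartner's conjecture and bounded forcing axioms.
\emph{Annals of Pure and Applied Logic}, 164:1178--1186, 2013.

\bibitem{BMR}
J. Baumgartner, J. Malitz and W. Reinhardt.
Embedding trees in the rationals.
\emph{Proceedings of the National Academy of Sciences USA}, 67:1748--1753, 1970.

\bibitem{Beaudoin}
R. Beaudoin.
The proper forcing axiom and stationary set reflection.
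\emph{Pacific Journal of Mathematics}, 149:13--24, 1991.

\bibitem{Bekkali}
M. Bekkali.
\emph{Topics in Set Theory}. Notes on lectures by S. Todor\v{c}evi\'c.
Lecture Notes in Mathematics 1476, Springer, 1991.

\bibitem{Cox}
S. Cox.
Forcing axioms, approachability, and stationary set reflection.
\emph{Journal of Symbolic Logic}, 86:499--530, 2021.

\bibitem{FengJech}
Q. Feng and T. Jech.
Projective stationary sets and a strong reflection principle.
\emph{Journal of the London Mathematical Society}, 58:271--283, 1998.

\bibitem{FMS}
M. Foreman, M. Magidor and S. Shelah.
Martin's Maximum, saturated ideals, and non-regular ultrafilters. Part I.
\emph{Annals of Mathematics}, 127:1--47, 1988.

\bibitem{FuchsSakai}
G. Fuchs and H. Sakai.
Fragments of SRP, the nonstationary ideal, and diagonal reflection.
arXiv:2610.17547, 2026.

\bibitem{GoldsternShelah}
M. Goldstern and S. Shelah.
The bounded proper forcing axiom.
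\emph{Journal of Symbolic Logic}, 60:58--73, 1995.

\bibitem{Hamkins}
J. D. Hamkins.
Extensions with the approximation and cover properties have no new large cardinals.
\emph{Fundamenta Mathematicae}, 180:257--277, 2003.

\bibitem{KonigYoshinobu}
B. K\"onig and Y. Yoshinobu.
Fragments of Martin's Maximum in generic extensions.
\emph{Mathematical Logic Quarterly}, 50:297--302, 2004.

\bibitem{Larson}
P. Larson.
Separating stationary reflection principles.
\emph{Journal of Symbolic Logic}, 65:247--258, 2000.

\bibitem{Mitchell}
W. Mitchell.
Aronszajn trees and the independence of the transfer property.
\emph{Annals of Mathematical Logic}, 5:21--46, 1972.

\bibitem{Moore}
J. T. Moore.
Set mapping reflection.
\emph{Journal of Mathematical Logic}, 5:87--97, 2005.

\bibitem{Sakai}
H. Sakai.
Separation of $\mathrm{MA}^+(\sigma\text{-closed})$ from stationary reflection principles.
Preprint, 2014.

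\bibitem{ShelahSPFA}
S. Shelah.
Semiproper forcing axiom implies Martin maximum but not $\mathrm{PFA}^+$.
\emph{Journal of Symbolic Logic}, 52:360--367, 1987.

\bibitem{ShelahBook}
S. Shelah.
\emph{Proper and Improper Forcing}. Second edition, Springer, 1998.

\bibitem{TodorcevicGA}
S. Todor\v{c}evi\'c.
Generic absoluteness and the continuum.
\emph{Mathematical Research Letters}, 9:465--471, 2002.

\bibitem{Velickovic}
B. Veli\v{c}kovi\'c.
Forcing axioms and stationary sets.
\emph{Advances in Mathematics}, 94:256--284, 1992.

\bibitem{Viale}
M. Viale.
The proper forcing axiom and the singular cardinal hypothesis.
\emph{Journal of Symbolic Logic}, 71:473--479, 2006.

\bibitem{VialeWeiss}
M. Viale and C. Wei\ss.
On the consistency strength of the proper forcing axiom.
\emph{Advances in Mathematics}, 228:2672--2687, 2011.

\bibitem{Woodin}
W. H. Woodin.
\emph{The Axiom of Determinacy, Forcing Axioms, and the Nonstationary Ideal}.
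Second edition, De Gruyter, 2010.

\end{thebibliography}

\end{document}
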